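\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\kk}{\mathrm{K3}^{[2]}}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}


\title[Non-symplectic automorphisms and twisted root lattices]{Classification of non-symplectic automorphisms on fourfolds of $\kk$ type by twisted root lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

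\begin{abstract}
We give a short proof of the theorems of Boissi\`ere, Camere and Sarti that classify and realize the lattices attached to non-symplectic automorphisms of odd prime order $p$ on hyperk\"ahler fourfolds of $\kk$ type. All the required isometries come from one construction: take a sum of copies of the root lattice $A_{p-1}$, twist one copy by a cyclotomic unit, and pass to an overlattice. The proof uses neither the classification of automorphisms of K3 surfaces, nor cubic fourfolds, nor the genus theory of hermitian lattices.
\end{abstract}

\maketitle

\section{Introduction}

An irreducible holomorphic symplectic fourfold $X$ is of \emph{$\kk$ type} if it deforms to the Hilbert square of a K3 surface. As for K3 surfaces, its automorphisms are studied through their action on the lattice $H^2(X,\IZ)$. A non-symplectic automorphism of odd prime order $p$ determines an invariant sublattice $T$ and its orthogonal complement $S$, hence two integers $m$ and $a$: the rank of $S$ is $(p-1)m$ and its discriminant is $p^a$.

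For $3\leq p\leq 19$, $p\neq 5$, Boissi\`ere--Camere--Sarti proved that the triple $(p,m,a)$ determines $S$ and $T$ \cite[Theorem~3.7]{BCS}, and that each admissible triple other than $(13,1,0)$ comes from an automorphism \cite[Theorem~7.1]{BCS}. The first result is obtained case by case. The second rests on the classification of non-symplectic automorphisms of K3 surfaces \cite{AS,AST} and on two families of cubic fourfolds, whose lattices are identified by computing fixed loci and applying Smith theory \cite{BNWS}. The order $23$ was then treated with ideal lattices and the global Torelli theorem by Boissi\`ere--Camere--Mongardi--Sarti \cite{BCMS}, whose parity condition also rules out $(13,1,0)$. The order $5$ was settled by Boissi\`ere--Nieper-Wi{\ss}kirchen--Tari \cite{BNT}. The closest earlier work is that of Brandhorst--Cattaneo \cite{BC}. It gives a uniform and much more general classification, in which the isometries are obtained from the theory of genera of hermitian lattices over cyclotomic fields.

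In this paper we prove both results of \cite{BCS}, for all odd primes at once (Theorem~\ref{th:lattice} and Theorem~\ref{th:existence}). The classification is reduced to Nikulin's general theorems by one Gauss sum. For the existence, the problem is to find an isometry of order $p$ on $S$, and we write one down. When $a=m$, the lattice $S$ is a sum of $m$ copies of $A_{p-1}$, one of them twisted by an explicit unit to correct the signature, and the isometry is the cyclic shift of coordinates. The shift is trivial on the discriminant group, so it acts on every even overlattice, and these overlattices give all the smaller values of $a$ (Proposition~\ref{prop:isometry}). The Torelli theorem then produces the automorphism, as in \cite{BCMS,BC}. For all but four triples the Torelli theorem for K3 surfaces is enough (Corollary~\ref{cor:natural}).

Each device is known separately. Twisting by real units is familiar from the work of Bayer-Fluckiger \cite{Bayer} and McMullen \cite{McMullen}, and twists are used for $m=1$ in \cite{BCMS,Brandhorst}. Gluing copies of $A_{p-1}$ along a code is a classical source of definite lattices with an isometry of order $p$ (see \cite[Chapter~5]{Ebeling}, \cite{LS}). Our contribution is to combine the two, so that one unit for each prime replaces both the geometric examples of \cite{BCS} and the hermitian existence theory of \cite{BC}.

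The statement of \cite[Theorem~7.1]{BCS} also recalls the formula of \cite{BNWS} for the mod~$p$ cohomology of the fixed locus. We quote that formula, as \cite{BCS} does, but none of our arguments depends on it. Involutions, which are the subject of a separate section of \cite{BCS}, are not considered here.

\section{Preliminaries on lattices}

Throughout, $p$ is an odd prime. For an even lattice $M$ we write $D_M=M^\vee/M$ for the discriminant group and $q_M\colon D_M\to\IQ/2\IZ$ for the discriminant form. The minimal number of generators of a finite abelian group $D$ is $\ell(D)$. We write $M(n)$ for $M$ with its form multiplied by $n$, and $U$ for the hyperbolic plane. Root lattices are negative definite, and finite quadratic forms are nondegenerate.

The \emph{signature} $\sign q\in\IZ/8\IZ$ of a finite quadratic form $q$ on $D$ is given by
$$
\sum_{x\in D}e^{\pi i q(x)}=\sqrt{|D|}\;e^{2\pi i\sign(q)/8}.
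$$
It is additive in orthogonal sums. By Milgram's formula \cite[Appendix~4]{MH}, one has $\sign q_M\equiv n_+-n_-$ if $M$ has signature $(n_+,n_-)$.

Even overlattices of $M$ correspond to the subgroups $H\subset D_M$ on which $q_M$ vanishes, and the overlattice given by $H$ has discriminant group $H^\perp/H$ \cite[Proposition~1.4.1]{Nikulin}. In particular:
\begin{itemize}
\item[$(\ast)$] An isometry of $M$ that is trivial on $D_M$ preserves every even overlattice of $M$ and is trivial on its discriminant group.
\end{itemize}

\begin{theorem}\cite[Corollary~1.10.2, Theorems~1.13.2 and~1.14.2]{Nikulin}.\label{th:nikulin}
\begin{enumerate}
\item A finite quadratic form $q$ on $D$ is the discriminant form of an even lattice of signature $(n_+,n_-)$ if $n_\pm\geq 0$, $n_+-n_-\equiv\sign q \pmod 8$ and $n_++n_->\ell(D)$.
\item An even indefinite lattice $M$ of rank at least $3$ is determined by its signature and $q_M$ if the following holds for each prime $l$: either the $l$-part of $D_M$ has length at most $\rank M-2$, or $l$ is odd and $q_M$ splits off orthogonally two cyclic forms of the same order $l^k>1$.
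\item If $M$ is even and indefinite with $\ell(D_M)\leq\rank M-2$, then $O(M)\to O(q_M)$ is onto.
\end{enumerate}
\end{theorem}

The next two statements are classical (compare \cite[Chapter~15, \S 8.2]{CS}).

\begin{lemma}\label{lem:gauss}\text{}
\begin{enumerate}
\item For $a\geq 1$, the signatures of the quadratic forms on $(\IZ/p\IZ)^a$ are the two classes modulo $8$ that are congruent to $a(p-1)$ modulo $4$. The signatures of the forms on $\IZ/2\IZ$ are $\pm1$.
\item For $a\geq0$, a quadratic form on $(\IZ/p\IZ)^a$ or on $\IZ/2\IZ\oplus(\IZ/p\IZ)^a$ is determined up to isometry by its signature.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a\geq1$, a form on $(\IZ/p\IZ)^a$ can be written $q=\frac2p(x_1^2+\dots+x_{a-1}^2+dx_a^2)$, where only the square class of $d\in\IF_p^\ast$ matters. The Gauss sum $\Gamma=\sum_{x\in\IF_p}e^{2\pi ix^2/p}$ satisfies $\Gamma^2=i^{p-1}p$, and
$$
e^{2\pi i\sign(q)/8}=\left(\frac dp\right)\left(\frac{\Gamma}{\sqrt p}\right)^a.
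$$
Squaring gives $\sign q\equiv a(p-1)\pmod 4$, and changing the square class of $d$ changes $\sign q$ by $4$. The two forms on $\IZ/2\IZ$ take the value $\pm\frac12$ on the generator, so their signatures are $\pm1$. Finally, a form on $\IZ/2\IZ\oplus(\IZ/p\IZ)^a$ is the orthogonal sum of its $2$-part and its $p$-part. Its signature modulo $4$ determines the former, and then its signature modulo $8$ determines the latter.
\end{proof}

\begin{prop}\label{prop:unique}
Let $M$ be an even lattice with $D_M\cong(\IZ/p\IZ)^a$ or $D_M\cong\IZ/2\IZ\oplus(\IZ/p\IZ)^a$. If $M$ has rank one, or is indefinite of rank at least $3$, then it is determined by its signature and the group $D_M$.
\end{prop}

\begin{proof}
This is clear in rank one. Otherwise $q_M$ is determined by Milgram's formula and Lemma~\ref{lem:gauss}. Theorem~\ref{th:nikulin}(2) applies, since either $a\leq1\leq\rank M-2$ or the $p$-part of $q_M$ is a sum of at least two cyclic forms of order $p$.
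\end{proof}

\section{The lattices of a non-symplectic automorphism}

\subsection{Numerical invariants}

Let $X$ be a fourfold of $\kk$ type with symplectic form $\omega_X$. With the Beauville--Bogomolov form \cite{Beauville1}, the group $H^2(X,\IZ)$ is isometric to
$$
L=U^{\oplus3}\oplus E_8^{\oplus2}\oplus\langle-2\rangle,
$$
which has signature $(3,20)$ and $D_L\cong\IZ/2\IZ$. Let $\sigma$ be a \emph{non-symplectic} automorphism of order $p$, that is, $\sigma^\ast\omega_X=\xi\omega_X$ with $\xi\neq1$. Let $T\subset L$ be the invariant lattice of $g=\sigma^\ast$ and put $S=T^\perp$. The following constraints are known (see \cite{BNWS}, and \cite[\S2]{BNT} for their history). We include a direct proof.

\begin{lemma}\label{lem:invariants}
There are integers $m\geq1$ and $a\geq 0$ such that $S$ has signature $(2,(p-1)m-2)$ and $D_S\cong(\IZ/p\IZ)^a$. They satisfy $a\leq m$ and $a\equiv m\pmod 2$.
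\end{lemma}

\begin{proof}
Since $g$ fixes no nonzero vector of $S$, its characteristic polynomial on $S$ is a power $\Phi_p^m$ of the cyclotomic polynomial. The space $S_\IR$ contains the positive plane spanned by the real and imaginary parts of $\omega_X$, and $T_\IR$ contains a K\"ahler class, obtained by averaging. This gives the signature.

As $S$ is primitive, the orthogonal projection $L^\vee\to S^\vee$ is onto. As $g$ is necessarily trivial on $D_L$, we get
$$
(1-g)S^\vee=(1-g)L^\vee\subset L\cap S_\IQ=S.
$$
On $S_\IQ$ one has $\prod_{j=1}^{p-1}(1-g^j)=p$, so $pS^\vee\subset S$ and $D_S\cong(\IZ/p\IZ)^a$ for some $a$. The same inclusion shows that the alternating form $((g-g^{-1})x,y)$ is integral on $S^\vee$. Up to sign, its determinant is $\Phi_p(1)^m\Phi_p(-1)^mp^{-a}=p^{m-a}$. This number is therefore the square of an integer, the Pfaffian.
\end{proof}

\subsection{Classification of the lattices}

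Consider a triple $(p,m,a)$ with $m\geq1$, $0\leq a\leq m$ and $(p-1)m\leq 22$. Put
$$
s=(p-1)m,\qquad r=23-s,
$$
so that $s$ is even and $r$ is odd. We are interested in even lattices $S$ and $T$ such that:
\begin{align}
&S\text{ has signature }(2,s-2)\text{ and }D_S\cong(\IZ/p\IZ)^a,\tag{S}\label{S}\\
&T\text{ has signature }(1,r-1)\text{ and }D_T\cong\IZ/2\IZ\oplus(\IZ/p\IZ)^a.\tag{T}\label{T}
\end{align}

\begin{defi}[\cite{BCS}]
The triple is \emph{admissible} if $L$ contains mutually orthogonal primitive sublattices satisfying \eqref{S} and \eqref{T}.
\end{defi}

\begin{lemma}\label{lem:glue}\text{}
\begin{enumerate}
\item If a primitive sublattice $S\subset L$ satisfies \eqref{S}, then $T=S^\perp$ satisfies \eqref{T}, and $L/(S\oplus T)$ is the graph of an anti-isometry from $D_S$ onto the $p$-part of $D_T$.
\item Any two even lattices satisfying \eqref{S} and \eqref{T} embed in $L$ as mutually orthogonal primitive sublattices.
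\end{enumerate}
\end{lemma}

\begin{proof}
(1) The projections $L\to D_S$ and $L\to D_T$ both have kernel $S\oplus T$. The first is onto, because $L^\vee\to S^\vee$ is onto, $2L^\vee\subset L$ and $|D_S|$ is odd. So $L/(S\oplus T)$ is the graph of an injection $D_S\to D_T$, which reverses the forms since $L$ is even. Comparing discriminants gives $p^a|D_T|=2p^{2a}$, so the image has index $2$.

(2) The forms $q_T$ and $(-q_S)\oplus q_L$ live on isomorphic groups, and their signatures $2-r$ and $(s-4)-17$ are equal. By Lemma~\ref{lem:gauss} they are isometric, so there is an anti-isometry from $D_S$ onto the $p$-part of $D_T$. Its graph defines an even overlattice of $S\oplus T$ in which both summands are primitive. This overlattice has signature $(3,20)$ and discriminant group $\IZ/2\IZ$, so it is isometric to $L$ by Proposition~\ref{prop:unique}.
\end{proof}

By Lemmas~\ref{lem:invariants} and~\ref{lem:glue}(1), the triple of a non-symplectic automorphism is admissible.

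\begin{theorem}\label{th:lattice}
The triple $(p,m,a)$ is admissible if and only if:
\begin{itemize}
\item[(i)] $a\equiv m\pmod 2$ when $p\equiv3\pmod4$;
\item[(ii)] $s\equiv4\pmod8$ when $a=0$;
\item[(iii)] $a<r$ or $a=r\leq3$.
\end{itemize}
In this case there is, up to isometry, exactly one even lattice $S$ satisfying \eqref{S} and exactly one even lattice $T$ satisfying \eqref{T}. The lattice $S$ embeds primitively in $L$, and every primitive embedding has orthogonal complement isometric to $T$. The embedding is unique up to $O(L)$ if $a\leq\max(1,r-2)$. For $p\neq5$, this inequality holds for all admissible triples except $(3,8,6)$, $(3,10,2)$ and $(11,2,2)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:glue}(2), the triple is admissible exactly when $S$ and $T$ exist as abstract lattices.

\emph{Existence of $S$.} Since $s>a$, Milgram's formula and Theorem~\ref{th:nikulin}(1) show that $S$ exists if and only if $(\IZ/p\IZ)^a$ carries a form of signature $4-s$. For $a\geq1$, by Lemma~\ref{lem:gauss}, this means $(p-1)(m+a)\equiv0\pmod4$, which is (i). For $a=0$ it means (ii), which then implies (i).

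\emph{Existence of $T$.} Assume that $S$ exists. Clearly $a\leq r$ is necessary. If $a<r$, then also $\max(a,1)<r$, since (ii) excludes $(a,r)=(0,1)$. So Theorem~\ref{th:nikulin}(1), applied to the form $(-q_S)\oplus q_L$ of signature $2-r$, provides $T$.

If $a=r$ and $T$ exists, then $\frac1pT\subset T^\vee$, so $T=T_0(p)$ with $T_0$ even and $|D_{T_0}|=2$. Hence $2-r\equiv\pm1\pmod8$ by Lemma~\ref{lem:gauss}. As $23=s+r\geq3r$, this leaves $r=1$ and $r=3$. For these values one can take $T=\langle2p\rangle$ and $T=U(p)\oplus\langle-2p\rangle$.

\emph{Uniqueness of the lattices.} Proposition~\ref{prop:unique} applies to $T$, whose rank is odd, and to $S$ if $s\geq4$. If $s=2$, the triple is $(3,1,1)$ and $S$ is a positive definite even binary lattice of determinant $3$, hence $A_2(-1)$. The assertions on the existence of an embedding and on its complement now follow from Lemma~\ref{lem:glue}.

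\emph{Uniqueness of the embedding.} By Lemma~\ref{lem:glue}(1), two primitive embeddings of $S$ present $L$ as the overlattices of $S\oplus T$ given by two anti-isometries $\gamma,\gamma'$. Extend $\gamma'\gamma^{-1}$ by the identity on the $2$-part to an element of $O(q_T)$. This element lifts to some $f\in O(T)$: if $a\leq1$ it is $\pm\id$, and if $2\leq a\leq r-2$ we use Theorem~\ref{th:nikulin}(3). Then $\id_S\oplus f$ maps the first overlattice onto the second, as required. The last assertion is read off from the list of solutions of (i)--(iii) in Appendix~\ref{app:tables}.
\end{proof}

\begin{rem}
To identify $S$ or $T$ with a given even lattice, such as an entry of the tables of \cite{BCS}, it is thus enough to compare signatures and discriminant groups. For instance $(3,11,1)$ gives $S=U^{\oplus2}\oplus E_8^{\oplus2}\oplus A_2$ and $T=\langle6\rangle$.
\end{rem}

\section{Construction of isometries}

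\subsection{A twist of the root lattice}

Write $A_{p-1}=\{x\in\IZ^p\mid\sum x_j=0\}$, with the opposite of the standard form, and let $c$ be the cyclic shift of coordinates. The discriminant group is $\IZ/p\IZ$. The characteristic polynomial of $c$ is $\Phi_p$, so $\IZ[c]\cong\IZ[e^{2\pi i/p}]$.

\begin{lemma}\label{lem:twist}
For $3\leq p\leq23$, the group $A_{p-1}$ carries an even $c$-invariant form of signature $(2,p-3)$ with discriminant group $\IZ/p\IZ$. We call this lattice $B_p$.
\end{lemma}

\begin{proof}
Put $t=c+c^{-1}$ and let $u\in\IZ[t]$ be a unit of $\IZ[c]$. The form $(ux,y)$ is symmetric and $c$-invariant. It is even, because $u$ is an integral combination of $1$ and the $c^j+c^{-j}$, and $((c^j+c^{-j})x,x)=2(c^jx,x)$. Its determinant is $\pm p$, because $u$ is invertible.

The space $A_{p-1}\otimes\IR$ is the orthogonal sum of planes $P_k$, $1\leq k\leq\frac{p-1}2$, on which $t$ acts as $2\cos(2\pi k/p)$. The new form is positive definite on the planes where $u<0$ and negative definite on the others. So we need a unit that is negative for exactly one $k$. We take:
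$$
\begin{array}{c|c|c}
p&u&k\\ \hline
3&-1&1\\
5,\ 19&t(t-1)&1,\ 4\\
7,\ 11,\ 13,\ 17&t(t+1)&2,\ 3,\ 4,\ 5\\
23&(t^2-2)(t^2-t-1)(1+3t-t^3)&1
\end{array}
$$
Indeed, $t(t-1)<0$ means $p/6<k<p/4$, and $t(t+1)<0$ means $p/4<k<p/3$. For $p=23$, the three factors are negative for $3\leq k\leq8$, for $3\leq k\leq6$ and for $k\in\{1,7,8\}$ respectively.

Up to sign and a power of $c$, the factors $t+1$, $t$, $t-1$, $t^2-2$, $t^2-t-1$, $1+3t-t^3$ are the $\Phi_n(c)$ for $n=3,4,6,8,10,18$, and each is used only when $p\nmid n$. Such a factor divides the cyclotomic unit $(c^n-1)/(c-1)$, so it is a unit.
\end{proof}

\subsection{Overlattices}

\begin{prop}\label{prop:isometry}
Let $(p,m,a)$ be admissible with $a\equiv m\pmod2$, and let $S,T\subset L$ be as in Theorem~\ref{th:lattice}. Then $S$ has an isometry $g$ with characteristic polynomial $\Phi_p^m$ that is trivial on $D_S$. It extends to an isometry of $L$ of order $p$ with invariant lattice $T$.
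\end{prop}

\begin{proof}
Let $g$ act as $c$ on each summand of
$$
S_m=B_p\oplus A_{p-1}^{\oplus(m-1)}.
$$
This lattice is even of signature $(2,s-2)$, with discriminant group $(\IZ/p\IZ)^m$. The action of $g$ on that group is trivial, because it preserves each factor and $\IZ/p\IZ$ has no automorphism of order $p$.

Suppose that we have an even overlattice $S_b$ of $S_m$ with discriminant group $(\IZ/p\IZ)^b$, where $b>a$ and $b\equiv a\pmod2$. Its discriminant form has a nonzero isotropic vector. For $b\geq3$ this holds for any quadratic form in $b$ variables over $\IF_p$. For $b=2$ we have $a=0$, so the form has signature $4-s\equiv0\pmod 8$ by (ii), and by Lemma~\ref{lem:gauss} it is the isotropic form $q_{U(p)}$. Adjoining the isotropic vector gives an even overlattice $S_{b-2}$ with discriminant group $(\IZ/p\IZ)^{b-2}$.

After $(m-a)/2$ steps we reach a lattice $S_a$ satisfying \eqref{S}, so $S_a\cong S$ by Theorem~\ref{th:lattice}. By $(\ast)$, the isometry $g$ preserves $S$ and is trivial on $D_S$. By $(\ast)$ again, $g\oplus\id_T$ preserves the overlattice $L$ of $S\oplus T$. Its invariant lattice is $L\cap T_\IQ=T$.
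\end{proof}

\section{Existence of automorphisms}

We use the following general facts. Here $O^+$ denotes the subgroup of index two of isometries that preserve the orientation of positive three-spaces.

\begin{theorem}\label{th:torelli}\text{}
\begin{enumerate}
\item \cite[Theorem~8.1]{Huybrechts} If $\omega\in L_\IC$ satisfies $(\omega,\omega)=0$ and $(\omega,\bar\omega)>0$, there are a fourfold $X$ of $\kk$ type and an isometry $H^2(X,\IZ)\cong L$ that identifies $H^{2,0}(X)$ with $\IC\omega$.
\item \cite[Theorem~3.11 and Erratum]{Huybrechts} Such a fourfold is projective if $\NS(X)$ contains a class of positive square.
\item \cite{Verbitsky2}, \cite[Theorem~1.3, Lemma~9.2]{Markman} A Hodge isometry in $O^+(H^2(X,\IZ))$ that fixes a K\"ahler class is induced by an automorphism of $X$.
\item \cite[Proposition~10]{Beauville2}, \cite[Theorem~2.1]{HT} The group $\Aut(X)$ acts faithfully on $H^2(X,\IZ)$.
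\end{enumerate}
\end{theorem}

\begin{theorem}\label{th:existence}
Let $(p,m,a)$ be admissible. The lattices $T$ and $S$ of Theorem~\ref{th:lattice} are the invariant lattice and its complement for a non-symplectic automorphism $\sigma$ of order $p$ on a fourfold $X$ of $\kk$ type if and only if $a\equiv m\pmod2$. For $p\neq5$, this holds for every admissible triple except $(13,1,0)$.

The fixed locus $X^\sigma$ is a disjoint union of points, smooth curves and smooth surfaces, with
\begin{equation}\label{chi}
\chi(X^\sigma)=324-\tfrac{51}2mp+\tfrac12m^2p^2.
\end{equation}
For $p\leq19$, $p\neq5$, it satisfies the formula of Boissi\`ere--Nieper-Wi{\ss}kirchen--Sarti:
\begin{equation}\label{fp}
\dim H^\ast(X^\sigma,\IF_p)=324-2a(25-a)-(p-2)m(25-2a)+\tfrac m2\left((p-2)^2m-p\right).
\end{equation}
\end{theorem}

\begin{proof}
The parity condition is necessary by Lemma~\ref{lem:invariants}. If it fails and $p\neq5$, then (i) gives $p\in\{13,17\}$, so $m=1$ and $a=0$, and (ii) gives $p=13$.

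\emph{Existence.} Assume $a\equiv m\pmod 2$ and take $g\in O(L)$ from Proposition~\ref{prop:isometry}. The eigenspaces of $g$ in $S_\IC$ are orthogonal for the hermitian form $(x,\bar y)$, so one of them, say $V$, contains a vector with $(x,\bar x)>0$. Its eigenvalue $\xi$ is a primitive $p$-th root of unity. Since $\xi^2\neq1$, the bilinear form vanishes on $V$.

If $x\in L$ is orthogonal to $V$, it is orthogonal to all the Galois conjugates of $V$. These span $S_\IC$, so $x\in T$. The vectors of $L\setminus T$ therefore cut out countably many proper subspaces of $V$, and we can choose $\omega\in V$ outside all of them with $(\omega,\bar\omega)>0$. Then $\omega^\perp\cap L=T$.

We now apply the four parts of Theorem~\ref{th:torelli} in order. There is a fourfold $X$ with period $\omega$. It has $\NS(X)=T$, so it is projective. The isometry $g$ preserves the Hodge structure, fixes an ample class because it fixes all of $\NS(X)$, and lies in $O^+$ because its order is odd. Hence $g=\sigma^\ast$ for an automorphism $\sigma$. This automorphism has order $p$ by faithfulness, and $\sigma^\ast\omega=\xi\omega$.

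\emph{Fixed locus.} An automorphism of finite order is linearizable near each fixed point, so $X^\sigma$ is smooth. If $v,w$ are tangent to $X^\sigma$ at a point, then $\omega_X(v,w)=\xi\omega_X(v,w)$. So each component is isotropic and has dimension at most two.

Both $\sigma$ and $\sigma^2$ have trace $\tau=r-m=23-mp$ on $H^2(X,\IQ)$. The odd cohomology of $X$ vanishes, $H^6(X,\IQ)$ is dual to $H^2(X,\IQ)$, and $H^4(X,\IQ)=\Sym^2H^2(X,\IQ)$ (see \cite{Verbitsky1}). The Lefschetz formula gives $\chi(X^\sigma)=2+2\tau+\frac12(\tau^2+\tau)$, which is \eqref{chi}. Finally, \cite[Theorem~1.2]{BNWS} states \eqref{fp} for every automorphism of prime order $3\leq p\leq19$, $p\neq5$, with $a$ defined by $L/(S\oplus T)\cong(\IZ/p\IZ)^a$. This agrees with our $a$ by Lemma~\ref{lem:glue}(1).
\end{proof}

An automorphism is \emph{natural} if $(X,\sigma)$ deforms to a pair $(\Sigma^{[2]},\varphi^{[2]})$, where $\varphi$ is an automorphism of a K3 surface $\Sigma$. The same isometries recover the known list of triples that have no natural realization \cite{BCS,BCMS,BNT}.

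\begin{cor}\label{cor:natural}
An admissible triple with $a\equiv m\pmod2$ is realized by a natural automorphism if and only if it is not one of $(3,8,6)$, $(3,11,1)$, $(5,5,3)$, $(23,1,1)$.
\end{cor}

\begin{proof}
For a natural automorphism, $T\cong\overline T\oplus\langle-2\rangle$, where $\overline T$ is even of signature $(1,r-2)$ with discriminant group $(\IZ/p\IZ)^a$. Thus $a\leq r-1$. In case of equality $\overline T(1/p)$ is even and unimodular, so $r\equiv3\pmod8$. This excludes the four triples.

For all the others such a lattice $\overline T$ exists: either $a<r-1$ and Theorem~\ref{th:nikulin}(1) applies to $-q_S$, or $(r,a)=(3,2)$ and we take $U(p)$. By Lemma~\ref{lem:gauss} we have $q_{\overline T}\cong-q_S$, so $S$ and $\overline T$ glue to the even unimodular lattice $\Lambda$ of signature $(3,19)$. By $(\ast)$, the isometry $g$ of $S$ extends to $\Lambda$ by the identity on $\overline T$.

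Take any $\omega$ in the eigenspace $V$ above, with $(\omega,\bar\omega)>0$, that is orthogonal to no $(-2)$-vector of $S$. There is then a class $\kappa\in\overline T_\IR$ of positive square orthogonal to no $(-2)$-vector of $\omega^\perp\cap\Lambda$. By the surjectivity of the refined period map there is a marked K3 surface $\Sigma$ with period $\omega$ and K\"ahler class $\kappa$, and by the Torelli theorem $g$ is induced by a unique automorphism $\varphi$ of $\Sigma$ \cite[Chapter~VIII]{BHPV}. Then $\varphi^{[2]}$ realizes the triple.
\end{proof}

\appendix

\section{Tables of admissible triples}\label{app:tables}

The tables list the solutions of conditions (i)--(iii) of Theorem~\ref{th:lattice}. The values of $a$ in brackets have $a\not\equiv m\pmod2$ and do not come from an automorphism.

\begin{table}[!ht]
\small
\begin{tabular}{c|c|c|c|c|c|c|c|c|c|c|c}
$m$&1&2&3&4&5&6&7&8&9&10&11\\
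$r$&21&19&17&15&13&11&9&7&5&3&1\\ \hline
$a$&1&0,2&1,3&2,4&1,3,5&0,2,4,6&1,3,5,7&2,4,6&1,3&0,2&1
\end{tabular}
\caption{Order 3}
\end{table}

\begin{table}[!ht]
\small
\begin{tabular}{c|c|c|c|c|c}
$m$&1&2&3&4&5\\
$r$&19&15&11&7&3\\ \hline
$a$&[0],1&[1],2&[0],1,[2],3&[1],2,[3],4&[0],1,[2],3
\end{tabular}
\caption{Order 5}
\end{table}

\begin{table}[!ht]
\small
\begin{tabular}{c|c|c|c|c|c|c|c|c|c}
$p$&7&7&7&11&11&13&17&19&23\\
$m$&1&2&3&1&2&1&1&1&1\\
$r$&17&11&5&13&3&11&7&5&1\\ \hline
$a$&1&0,2&1,3&1&0,2&[0],1&1&1&1
\end{tabular}
\caption{Orders 7 to 23}
\end{table}

\end{document}
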